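\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\X}{\boldsymbol{X}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\leb}{\mathrm{Leb}}
\newcommand{\prm}{\mathrm{PRM}}

\title{A coupling proof of the cluster limit\\ for Markov chain exceedances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Resnick and Zeber showed that the exceedance point process of a heavy-tailed Markov chain with a positive recurrent atom converges to a cluster Poisson process whose clusters are runs of the tail chain. We give a short, self-contained proof of their theorem under the original hypotheses. The chain is built from the Poisson points of the limit, one regenerative cycle to each point. Every normalized cycle is then close to its own cluster, and the theorem reduces to the convergence of a finite sum.
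\end{abstract}

\section{Introduction}

In a dependent sequence, one large observation is often followed by several more. For a Markov chain $\X=(X_0,X_1,\dots)$ on $[0,\infty)$, one would like to read the shape of these clusters from the transition kernel. The usual way to pose the problem is to ask for the weak limit of
\begin{equation}\label{Nn}
N_n=\sum_{j\ge0}\epsilon_{(j/n,\,X_j/b_n)},
\end{equation}
where $b_n\to\infty$ is a sequence of thresholds.

For stationary sequences, such limits are obtained by cutting time into blocks and imposing a mixing condition \cite{HHL,DH,BS,BPS}. For Markov chains, the path that follows a large value is described by a multiplicative random walk, the \emph{tail chain} \cite{Smith,Perfekt,Segers,RZa,JS}. For regenerative processes, Rootz\'en \cite{Rootzen} replaces blocks by cycles; see also \cite{Asmussen,Soja}, and \cite{BSp} for observations made at renewal times.

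Resnick and Zeber \cite[Theorem~3.1]{RZ} joined the last two approaches and identified the limit of $N_n$ for chains with an atom. Theirs is the only proof of this theorem that we know of. It imports the finite-dimensional theory of \cite{RZa} and passes a point process of vectors through three mappings: a time change, a restriction and a stacking map. Further approximation arguments spread the stacks in time, remove two truncations and restore the discarded parts of the cycles. Transience of the tail chain, a moment bound for its supremum and the tail of the cycle maximum are each proved separately.

We replace these steps by a coupling. A Poisson point of the limit carries a height and a sequence of uniform variables. The uniforms generate its tail chain, and for each $n$ the same data generate a cycle of $\X$. One truncation shows that the normalized cycle converges in measure to the cluster, in the supremum norm. Fatou's lemma supplies the facts needed about the tail chain, and the tail of the cycle maximum follows at once. The only step involving more than one cycle is the law of large numbers for their lengths. No result of \cite{RZ} or \cite{RZa} enters the proof of the theorem.

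The theorem, its conditions and the idea of truncating in both the initial value and the number of steps are from \cite{RZ}. The devices we combine are also known. Representing extremes by a planar Poisson process goes back to Pickands \cite{Pickands}, and couplings of sample extremes with Poisson points appear in \cite{LWZ,Deheuvels}. Pointwise convergent update functions are used in \cite{Segers} and \cite[Section~2.3]{RZa}. Clusters are treated as sequences under the supremum norm in \cite{BPS}. Our contribution is the joint construction of cycles and clusters, and the proof it yields.

\subsection{Notation and conventions}

We write $\epsilon_x$ for the unit mass at $x$, $\prm(\mu)$ for a Poisson random measure with mean measure $\mu$, and $\nu_\alpha$ for the measure on $(0,\infty)$ with $\nu_\alpha(x,\infty)=x^{-\alpha}$. Point processes are random Radon measures on $[0,\infty)\times(0,\infty]$, with the vague topology. Points of height $0$ are discarded, and test functions are set to $0$ there. For a sequence $z$, put $\|z\|=\sup_{j\ge0}|z(j)|$. An empty maximum is $0$, and $\inf\varnothing=\infty$. The parameter $n$ runs through an arbitrary sequence of positive reals tending to infinity.

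We use three textbook facts \cite[Section~0.2 and Chapter~3]{Resnick}.
\begin{itemize}
\item[(F1)] For a distribution $F$ on $[0,\infty)$ and $0<w<1$, let $F^{\leftarrow}(w)=\inf\{z\ge0:F[0,z]\ge w\}$. Then $F^{\leftarrow}(w)\le z$ if and only if $w\le F[0,z]$, so $F^{\leftarrow}$ maps the uniform law to $F$. If $F_n\Rightarrow F$, then $F_n^{\leftarrow}\to F^{\leftarrow}$ except possibly at the countably many jumps of $F^{\leftarrow}$.
\item[(F2)] Attaching i.i.d.\ marks to a $\prm$ gives a $\prm$ with the product mean measure. If $\sum_k\epsilon_{(t_k,\omega_k)}$ is $\prm(\leb\times\lambda)$ on $[0,\infty)\times\Omega$ and $0<\lambda(B)<\infty$, the points with $\omega_k\in B$ arrive as a Poisson process of rate $\lambda(B)$. In order of arrival, their marks are i.i.d.\ with law $\lambda(\cdot\cap B)/\lambda(B)$, independent of the arrival times.
\item[(F3)] Point processes converge weakly if their Laplace functionals converge. In particular, $N_n\Rightarrow N$ if $N_n(f)\to N(f)$ in probability for every continuous $f\ge0$ with compact support.
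\end{itemize}

\section{The tail chain and the extremal component}

\subsection{A pathwise tail chain approximation}

Let $\X$ have transition kernel $K$, and write $\P_x$ or $\P_H$ when it starts at $x$ or from the law $H$. Throughout, $G$ and $H$ are distributions on $[0,\infty)$, $\alpha>0$ and $b(t)\to\infty$. We assume
\begin{align}
K(x,x\,\cdot)&\Rightarrow G &&\text{as }x\to\infty,\label{doa}\\
tH(xb(t),\infty)&\to x^{-\alpha} &&\text{as }t\to\infty,\text{ for all }x>0,\label{rv}
\end{align}
and put $b_n=b(n)$. The tail chain started at $1$ is $\bxi=(\xi(j))_{j\ge0}$, where $\xi(0)=1$, $\xi(j)=\xi_1\cdots\xi_j$, and the $\xi_j$ are i.i.d.\ with law $G$.

As in \cite{RZ}, we are given an \emph{extremal boundary}: a function $0\le y(t)\to0$ such that
\begin{equation}\label{bdry}
K\bigl(x,[0,ty(t)]\bigr)\to G(\{0\})\qquad\text{whenever }t\to\infty\text{ and }x/t\to u\in(0,\infty).
\end{equation}
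The downcrossing time and the \emph{extremal component} are
\[
\tau(t)=\inf\{j\ge0:X_j\le ty(t)\},\qquad X_j^{(t)}=X_j\ind{j<\tau(t)}.
\]

We realize the chain and the tail chain on one measure space. Let $\Omega=(0,\infty)\times(0,1)^{\mathbb N}$, with points $\omega=(u,w_1,w_2,\dots)$. Let $\lambda$ be the product of $\nu_\alpha$ and the law of an i.i.d.\ uniform sequence. Put $\xi_j=G^{\leftarrow}(w_j)$. On $\Omega_n=\{u^{-\alpha}<n\}$, define a path $\X^n$ by
\[
X_0^n=H^{\leftarrow}(1-u^{-\alpha}/n),\qquad X_j^n=K(X_{j-1}^n,\cdot)^{\leftarrow}(w_j),\quad j\ge1.
\]
These maps are measurable by (F1). The map $u\mapsto u^{-\alpha}$ carries $\nu_\alpha$ to Lebesgue measure, so $\lambda(\Omega_n)=n$ and
\begin{equation}\label{law}
\lambda\bigl(\Omega_n\cap\{\X^n\in\cdot\}\bigr)=n\P_H[\X\in\cdot].
\end{equation}
Also by (F1), on $\Omega_n$,
\begin{equation}\label{start}
X_0^n>xb_n\iff u^{-\alpha}<nH(xb_n,\infty).
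\end{equation}
Write $\tau^n$ for the time $\tau(b_n)$ of the path $\X^n$. Each $\omega$ belongs to $\Omega_n$ for all large $n$.

\begin{lemma}\label{path}
For $\lambda$-almost every $\omega$ and every $j\ge0$, the following hold.
\begin{itemize}
\item[(a)] If $\xi(j)>0$, then $X_j^n/b_n\to u\xi(j)$, and $\tau^n>j$ for all large $n$.
\item[(b)] If $\xi(j)=0$, then $\tau^n\le j$ for all large $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Discard the null set on which some $w_j$ equals $G(\{0\})$ or is a jump of $G^{\leftarrow}$. By \eqref{rv} and \eqref{start}, $X_0^n/b_n\to u$. Suppose $X_{j-1}^n/b_n\to u\xi(j-1)>0$. Then $X_{j-1}^n\to\infty$. The ratio $X_j^n/X_{j-1}^n$ is the $w_j$-quantile of $K(x,x\,\cdot)$ at $x=X_{j-1}^n$, so it tends to $\xi_j$ by \eqref{doa} and (F1). Induction gives the limit in (a). The claim about $\tau^n$ follows because $y(b_n)\to0$.

For (b), we may take $j$ to be the first zero of $\bxi$. Then $G^{\leftarrow}(w_j)=0$, so by (a) and \eqref{bdry},
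\[
w_j<G(\{0\})=\lim_nK\bigl(X_{j-1}^n,[0,b_ny(b_n)]\bigr).
\]
By (F1), $X_j^n\le b_ny(b_n)$ for all large $n$.
\end{proof}

\subsection{Conditions on the extremal component}

The next three conditions are (2.14), (2.10) and (2.17) of \cite{RZ}. The first says that the extremal component eventually stays low: for all $a,\rho>0$,
\begin{equation}\tag{C1}\label{C1}
\lim_{m\to\infty}\limsup_{t\to\infty}\P_H\Bigl[\sup_{j\ge m}X_j^{(b(t))}>ab(t)\Bigm|X_0>\rho b(t)\Bigr]=0.
\end{equation}
The second is joint regular variation: for each $m\ge1$,
\begin{equation}\tag{C2}\label{C2}
t\P_H\bigl[(X_0^{(b(t))},\dots,X_m^{(b(t))})/b(t)\in\cdot\bigr]\xrightarrow{\ v\ }
\mu_m:=\lambda\bigl[(u\xi(0),\dots,u\xi(m))\in\cdot\bigr]
\end{equation}
as Radon measures on $[0,\infty]^{m+1}\setminus\{\boldsymbol0\}$. The third says that a low start rarely produces a late exceedance: for some $m_0\ge1$ and all $a>0$,
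\begin{equation}\tag{C3}\label{C3}
\lim_{\rho\downarrow0}\limsup_{t\to\infty}t\P_H\Bigl[X_0\le\rho b(t),\ \sup_{j\ge m_0}X_j^{(b(t))}>ab(t)\Bigr]=0.
\end{equation}

\section{Convergence of the exceedance process}

\subsection{Regenerative cycles}

Assume from now on that $K$ has a \emph{positive recurrent bounded atom} $A$ with exit law $H$. With $\tau_A=\inf\{j\ge0:X_j\in A\}$, this means that
\begin{equation}\label{atom}
\begin{gathered}
K(x,\cdot)=H\ \text{ for }x\in A,\qquad \P_x[\tau_A<\infty]=1\ \text{ for }x\ge0,\\
\sup A<\infty,\qquad q:=\E_H\tau_A+1<\infty.
\end{gathered}
\end{equation}
Let $S_0<S_1<\cdots$ be the times immediately following the visits to $A$. By the strong Markov property, the cycles $C_0=(X_j)_{0\le j<S_0}$ and $C_k=(X_j)_{S_{k-1}\le j<S_k}$, $k\ge1$, are independent. Each $C_k$ with $k\ge1$ is distributed as $(X_0,\dots,X_{\tau_A})$ under $\P_H$, and has mean length $q$.

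Conditions (3.12) and (3.13) of \cite{RZ} concern the part of a cycle after the downcrossing. They are, for all $a,\rho>0$,
\begin{gather}
\lim_{t\to\infty}\P_H\Bigl[\max_{\tau(b(t))<j<\tau_A}X_j>ab(t)\Bigm|X_0>\rho b(t)\Bigr]=0,\tag{C4}\label{C4}\\
\lim_{t\to\infty}t\P_H\Bigl[\max_{\tau(b(t))<j<\tau_A}X_j>ab(t)\Bigr]=0.\tag{C5}\label{C5}
\end{gather}
By \eqref{rv}, \eqref{C5} implies \eqref{C4}. The five conditions enter the proof only through two bounds.

\begin{lemma}\label{bounds}
Conditions \eqref{C1} and \eqref{C4} imply that, for all $a,\rho>0$,
\begin{equation}\label{late}
\lim_{m\to\infty}\limsup_n n\P_H\Bigl[X_0>\rho b_n,\ \max_{m\wedge\tau(b_n)\le j<\tau_A}X_j>ab_n\Bigr]=0.
\end{equation}
Conditions \eqref{C2}, \eqref{C3} and \eqref{C5} imply that, for all $a>0$,
\begin{equation}\label{low}
\lim_{\rho\downarrow0}\limsup_n n\P_H\Bigl[X_0\le\rho b_n,\ \max_{0\le j<\tau_A}X_j>ab_n\Bigr]=0.
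\end{equation}
\end{lemma}

\begin{proof}
Once $y(b_n)\le a$, an index $j<\tau_A$ with $X_j>ab_n$ cannot equal $\tau(b_n)$. So either $j<\tau(b_n)$, in which case $X_j=X_j^{(b_n)}$, or $\tau(b_n)<j<\tau_A$. In \eqref{late} these two cases are covered by \eqref{C1} and \eqref{C4}, since $n\P_H[X_0>\rho b_n]\to\rho^{-\alpha}$.

In \eqref{low}, \eqref{C5} covers the second case, and \eqref{C3} covers the first when $j\ge m_0$. For $j<m_0$, use the compact sets
\[
B_\rho=\{x\in[0,\infty]^{m_0+1}:x_0\le\rho,\ \max_jx_j\ge a\}.
\]
By \eqref{C2}, the remaining contribution to the $\limsup$ is at most $\mu_{m_0}(B_\rho)<\infty$. As $\rho\downarrow0$, this decreases to $\mu_{m_0}(B_0)=0$.
\end{proof}

\subsection{The cluster limit}

For $\delta\ge0$, let $N_n^\delta$ retain the initial cycle and the cycles that start at or above $\delta b_n$:
\[
N_n^\delta=\sum_{0\le j<S_0}\epsilon_{(j/n,\,X_j/b_n)}
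+\sum_{k\ge1}\ind{X_{S_{k-1}}\ge\delta b_n}\sum_{S_{k-1}\le j<S_k}\epsilon_{(j/n,\,X_j/b_n)}.
\]
Thus $N_n^0=N_n$. Let $\sum_k\epsilon_{(t_k,i_k)}$ be $\prm(\leb\times\nu_\alpha)$, let $\bxi_k$ be i.i.d.\ copies of $\bxi$ independent of it, and put
\[
\eta^\delta=\sum_k\ind{i_k\ge\delta}\sum_{j\ge0}\epsilon_{(qt_k,\,i_k\xi_k(j))}.
\]
The inner sum stops at the first zero of $\bxi_k$, by our convention on points of height $0$. In \cite{RZ}, $N_n^\delta$, $\eta^\delta$ and $\eta^0$ are called $\tilde N_n$, $\eta$ and $\eta^*$.

We first compare one cycle with one cluster. Let $\tau_A^n$ be the hitting time of $A$ by $\X^n$. On $\Omega$, define the sequences
\[
Z_n(j)=\frac{X_j^n}{b_n}\ind{j<\tau_A^n,\ X_0^n\ge\delta b_n},\qquad Z(j)=u\xi(j)\ind{u\ge\delta},\qquad j\ge0,
\]
with $Z_n=0$ off $\Omega_n$.

\begin{proposition}\label{onecycle}
Let $\delta\ge0$. Assume \eqref{late}, and if $\delta=0$ assume also \eqref{low}. Then for every $a>0$,
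\[
\lim_n\lambda\bigl[\|Z_n-Z\|>a\bigr]=0\qquad\text{and}\qquad\lambda\bigl[\|Z\|>a\bigr]<\infty.
\]
Moreover, $Z(j)\to0$ as $j\to\infty$, $\lambda$-almost everywhere.
\end{proposition}

The proof is in Section~\ref{proof}. We can now state and prove the theorem of Resnick and Zeber. They start the chain from $H$; the proof allows any initial distribution.

\begin{theorem}\label{main}
Assume \eqref{doa}--\eqref{bdry} and \eqref{atom}, and let $X_0$ have any distribution.
\begin{itemize}
\item[(a)] If \eqref{C1} and \eqref{C4} hold, then $N_n^\delta\Rightarrow\eta^\delta$ for every $\delta>0$.
\item[(b)] If \eqref{C1}, \eqref{C2}, \eqref{C3} and \eqref{C5} hold, then $N_n\Rightarrow\eta^0$. In addition,
\begin{equation}\label{max}
t\P_H\Bigl[b(t)^{-1}\max_{0\le j<\tau_A}X_j\in\cdot\Bigr]\xrightarrow{\ v\ }c\,\nu_\alpha\qquad\text{on }(0,\infty],
\end{equation}
where
\[
c=\E\|\bxi\|^\alpha=\P\Bigl[\sup_{j\ge1}\xi(j)\le1\Bigr]+\E\Bigl[\sup_{j\ge1}\xi(j)^\alpha\ind{\sup_{j\ge1}\xi(j)>1}\Bigr]<\infty.
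\]
\end{itemize}
\end{theorem}

\begin{proof}
Take $\delta>0$ in (a) and $\delta=0$ in (b). By Lemma~\ref{bounds}, Proposition~\ref{onecycle} applies.

\smallskip
\emph{The coupling.} Let $\sum_k\epsilon_{(t_k,\omega_k)}$ be $\prm(\leb\times\lambda)$ on $[0,\infty)\times\Omega$. By (F2), we may take
\[
\eta^\delta=\sum_{k,j}\epsilon_{(qt_k,\,Z(j,\omega_k))}.
\]
By the last two assertions of Proposition~\ref{onecycle}, the set
\[
J(s,a)=\{(k,j):t_k\le s,\ Z(j,\omega_k)>a\}
\]
is almost surely finite for all $s,a>0$. Hence $\eta^\delta$ is Radon.

Choose an initial cycle $C_0$ with the prescribed law, independent of the Poisson points and the same for all $n$. For each $n$, list the points with $\omega_k\in\Omega_n$ in increasing order of $t_k$. By (F2) and \eqref{law}, their paths $\X^n(\omega_k)$ are i.i.d.\ with law $\P_H$. Stop each path at its first visit to $A$, and lay the resulting cycles end to end after $C_0$. This gives a copy of $\X$, from which we form $N_n^\delta$.

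The cycle of the point $(t_k,\omega_k)$ begins at time $\Sigma_n(t_k)$, where
\[
\Sigma_n(s)=S_0+\sum_{l:\ t_l<s,\ \omega_l\in\Omega_n}\bigl(\tau_A^n(\omega_l)+1\bigr).
\]
The sum has a Poisson$(ns)$ number of i.i.d.\ terms, whose law has mean $q$ and does not depend on $n$. So $\Sigma_n(s)/n\to qs$ in probability. Since $\Sigma_n$ is monotone, for every $s>0$,
\begin{equation}\label{times}
\sup_{r\le s}|\Sigma_n(r)/n-qr|\to0\qquad\text{in probability}.
\end{equation}
The heights converge too. Put $D_n=\sup_{k:\,t_k\le s}\|Z_n(\omega_k)-Z(\omega_k)\|$. The probability that a set contains a Poisson point is at most its mean measure, so for every $\gamma>0$,
\begin{equation}\label{heights}
\P[D_n>\gamma]\le s\,\lambda\bigl[\|Z_n-Z\|>\gamma\bigr]\to0.
\end{equation}

\smallskip
\emph{The point processes.} Let $f\ge0$ be continuous with compact support. Choose $s,a>0$ so that $f(r,x)=0$ whenever $r\ge s/2$ or $x\le2a$. Since $q\ge1$, with probability tending to one we have
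\[
\max C_0\vee\sup A\le2ab_n,\qquad \Sigma_n(s)\ge ns/2,\qquad D_n\le a.
\]
By the first inequality, neither $C_0$ nor the last point of any cycle contributes to $N_n^\delta(f)$. By the second, no cycle with $t_k>s$ contributes. By the third, $Z_n(j,\omega_k)\le2a$ for all remaining pairs outside $J(s,a)$. On this event, therefore,
\[
N_n^\delta(f)-\eta^\delta(f)=\sum_{(k,j)\in J(s,a)}\Bigl[f\Bigl(\frac{\Sigma_n(t_k)+j}{n},Z_n(j,\omega_k)\Bigr)-f\bigl(qt_k,Z(j,\omega_k)\bigr)\Bigr].
\]
The index set is finite and does not depend on $n$. By \eqref{times}, \eqref{heights} and the continuity of $f$, the sum tends to $0$ in probability. Now (F3) gives $N_n^\delta\Rightarrow\eta^\delta$.

\smallskip
\emph{The cycle maximum.} Let $\delta=0$. By Fubini's theorem and \eqref{law}, for $x>0$,
\[
\lambda\bigl[\|Z\|>x\bigr]=\E\,\nu_\alpha\bigl(x/\|\bxi\|,\infty\bigr)=cx^{-\alpha},\qquad
\lambda\bigl[\|Z_n\|>x\bigr]=n\P_H\Bigl[\max_{0\le j<\tau_A}X_j>xb_n\Bigr].
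\]
Proposition~\ref{onecycle} shows that $c<\infty$ and that, for $0<a<x$,
\[
c(x+a)^{-\alpha}-o(1)\le\lambda\bigl[\|Z_n\|>x\bigr]\le c(x-a)^{-\alpha}+o(1).
\]
Letting $a\downarrow0$ gives \eqref{max}, since $n$ runs through an arbitrary real sequence. The two expressions for $c$ agree because $\xi(0)=1$.
\end{proof}

\subsection{Other forms of the conditions}

In \cite{RZ}, the boundary $y$ is first enlarged so that $\tau(t)\le\tau_A$. Our proof works for any extremal boundary, enlarged or not.

Resnick and Zeber also give a version of their theorem with conditions on $\X$ itself \cite[Theorem~3.2]{RZ}. It follows in the same way. In cases (i) and (iii) below, fix any extremal boundary; one exists for every kernel satisfying \eqref{doa} \cite[Section~3.2]{RZa}.

\begin{corollary}
Assume \eqref{doa}, \eqref{rv} and \eqref{atom}. Suppose that \eqref{C2} holds with $X_j$ in place of $X_j^{(b(t))}$, and that \eqref{C3} holds with $X_j\ind{j<\tau_A}$ in place of $X_j^{(b(t))}$. Suppose also one of the following.
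\begin{itemize}
\item[(i)] $G(\{0\})=0$, and $\lim_{m\to\infty}\limsup_{x\to\infty}\P_x[\max_{m\le j<\tau_A}X_j>ax]=0$ for all $a>0$.
\item[(ii)] $G(\{0\})>0$, and $y\equiv0$ is an extremal boundary.
\item[(iii)] $G(\{0\})>0$, and $\P_x[\max_{1\le j<\tau_A}X_j>at]\to0$ for all $a>0$ whenever $t\to\infty$ and $x/t\to0$.
\end{itemize}
Then the conclusions of Theorem~\ref{main}(b) hold.
\end{corollary}

\begin{proof}
It suffices to check \eqref{late} and \eqref{low}. The first two assumptions give \eqref{low}, using the sets $B_\rho$ as in Lemma~\ref{bounds}. For large $n$, \eqref{start} gives $\{X_0^n>\rho b_n\}\subset\{u>\rho/2\}$, a set of finite measure. So Lemma~\ref{path}, \eqref{law} and bounded convergence yield
\begin{equation}\label{geom}
n\P_H[X_0>\rho b_n,\ \tau(b_n)>m]\to\rho^{-\alpha}\bigl(1-G(\{0\})\bigr)^m.
\end{equation}

In case (i) this limit is $\rho^{-\alpha}$, so we may replace $m\wedge\tau(b_n)$ by $m$ in \eqref{late}. For $L>\rho$, the resulting quantity is at most
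\[
n\P_H[X_0>Lb_n]+n\P_H[X_0>\rho b_n]\sup_{x>\rho b_n}\P_x\Bigl[\max_{m\le j<\tau_A}X_j>ax/L\Bigr].
\]
Let $n$, $m$ and $L$ tend to infinity, in that order.

In cases (ii) and (iii), the limit in \eqref{geom} vanishes as $m\to\infty$. By the strong Markov property at $\tau(b_n)$, the event $\{\tau(b_n)\le m\}$ contributes to \eqref{late} at most
\[
n\P_H[X_0>\rho b_n]\sup_{x\le b_ny(b_n)}\P_x\Bigl[\max_{0\le j<\tau_A}X_j>ab_n\Bigr].
\]
The supremum tends to $0$. In case (ii), take $y\equiv0$ and use $\P_0[\tau_A<\infty]=1$. In case (iii), use the hypothesis and $y(b_n)\to0$.
\end{proof}

\section{Proof of Proposition~\ref{onecycle}}\label{proof}

Fix $a,\varepsilon>0$. Choose $\rho>0$ such that
\begin{equation}\label{rho}
\limsup_n n\P_H\Bigl[\delta b_n\le X_0\le\rho b_n,\ \max_{0\le j<\tau_A}X_j>ab_n\Bigr]\le\varepsilon.
\end{equation}
If $\delta>0$, any $\rho<\delta$ will do; if $\delta=0$, use \eqref{low}. Then choose $m$ such that the $\limsup$ in \eqref{late} is at most $\varepsilon$. Split each of $Z_n$ and $Z$ into a head and a non-negative remainder:
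\begin{align*}
Z_n'(j)&=Z_n(j)\ind{X_0^n>\rho b_n,\ j<m\wedge\tau^n},& R_n&=Z_n-Z_n',\\
Z'(j)&=Z(j)\ind{u>\rho,\ j<m},& R&=Z-Z'.
\end{align*}
We claim that, almost everywhere and for every $j$,
\begin{equation}\label{pointwise}
Z_n'(j)\to Z'(j)\qquad\text{and}\qquad\liminf_nR_n(j)\ge R(j).
\end{equation}
Apply Lemma~\ref{path}, discarding also the null set where $u\in\{\delta,\rho\}$. If $\xi(j)>0$, then $X_i^n/b_n\to u\xi(i)>0$ for all $i\le j$. Since $A$ is bounded, $j<\tau^n\wedge\tau_A^n$ for large $n$. Hence $Z_n(j)\to Z(j)$ and $Z_n'(j)\to Z'(j)$. If $\xi(j)=0$, then $Z'(j)=R(j)=0$, and $Z_n'(j)=0$ for large $n$ because $\tau^n\le j$. This proves \eqref{pointwise}.

The heads vanish for $j\ge m$, so $\|Z_n'-Z'\|\to0$ almost everywhere. For large $n$, by \eqref{rv} and \eqref{start}, they also vanish outside $\{u>\rho/2\}$, which has finite measure. Therefore
\[
\lambda\bigl[\|Z_n'-Z'\|>a\bigr]\to0.
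\]

If $\|R_n\|>a$, then the path $\X^n$ lies in the event in \eqref{rho} or in the event in \eqref{late}. By \eqref{pointwise}, almost every $\omega$ with $\|R\|>a$ has $\|R_n\|>a$ for all large $n$. So Fatou's lemma and \eqref{law} give
\[
\lambda\bigl[\|R\|>a\bigr]\le\limsup_n\lambda\bigl[\|R_n\|>a\bigr]\le2\varepsilon.
\]

Now $\|Z_n-Z\|\le\|Z_n'-Z'\|+(\|R_n\|\vee\|R\|)$, and $Z(j)=R(j)$ whenever $u\le\rho$ or $j\ge m$. Consequently,
\begin{gather*}
\limsup_n\lambda\bigl[\|Z_n-Z\|>2a\bigr]\le4\varepsilon,\\
\lambda\bigl[\|Z\|>a\bigr]\le\rho^{-\alpha}+2\varepsilon,\qquad
\lambda\Bigl[\limsup_{j\to\infty}Z(j)>a\Bigr]\le2\varepsilon.
\end{gather*}
Since $a$ and $\varepsilon$ are arbitrary, all three assertions follow.\qed

\end{document}
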